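\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{times}
\usepackage[margin=2.9cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{rem}{Remark}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\eP}{e_{\rm P}}
\newcommand{\psP}{\psi_{\rm P}}
\newcommand{\phP}{\varphi_{\rm P}}
\newcommand{\muP}{\mu_{\rm P}}
\newcommand{\meff}{m_{\rm eff}}
\newcommand{\Vel}{\mathrm{V}^{\rm el}}
\newcommand{\Vph}{\mathrm{V}^{\rm ph}}
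\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\infspec}{inf\,spec}

\begin{document}

\title[The energy-velocity relation of the Landau--Pekar equations]{The Energy-Velocity Relation of the Landau--Pekar Equations to All Orders and for Long Times}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Feliciangeli, Rademacher and Seiringer computed the minimal energy of a classical polaron of initial velocity $v$ up to an error $O(v^3)$. We study the minimal energy needed to maintain the mean velocity $v$ during a time $T$. For $T=0$ we obtain an exact formula, a convergent expansion and the optimal error term. For long times, up to times exponentially large in $1/(\alpha^2v)$, we prove that the minimal energy is given to all orders by the formal traveling wave series. The two expansions have the same quadratic term, and quartic terms of opposite sign. The estimates are uniform as the coupling $\alpha$ tends to infinity. We also show that for $T\to\infty$ the effective mass does not depend on the notion of position.
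\end{abstract}

\maketitle

\section{Introduction}

A classical polaron consists of an electron, with normalized wave function $\psi_t\in H^1(\R^3)$, and a polarization field $\varphi_t\in L^2(\R^3)$. The two evolve by the Landau--Pekar (LP) equations
\begin{equation}\label{eq:LP}
i\partial_t\psi_t=h_{\varphi_t}\psi_t,\qquad i\alpha^2\partial_t\varphi_t=\varphi_t+\sigma_{\psi_t}.
\end{equation}
Here $\alpha>0$ is the coupling constant and, with $D=(-\Delta)^{1/2}$,
\[
h_\varphi=-\Delta+V_\varphi,\qquad V_\varphi=2D^{-1}\Re\varphi,\qquad \sigma_\psi=D^{-1}|\psi|^2 .
\]

Landau and Pekar \cite{LP} found the effective mass of the polaron by expanding the energy of a hypothetical traveling wave. Feliciangeli, Rademacher and Seiringer \cite{FRS}, who conjectured that such waves do not exist, gave a rigorous substitute. They minimized the energy over low-energy states in which both the electron and the field have velocity $v$ at time zero, and proved \cite[Theorem 2.1]{FRS} that for fixed $\alpha$ the infimum satisfies
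\begin{equation}\label{eq:old}
E(v)=\eP+\tfrac12\meff v^2+O(v^3),\qquad \meff=\frac12+\frac{2\alpha^4}{3}\|\nabla\phP\|_2^2 .
\end{equation}
Here $\eP$ is the ground state energy and $\phP$ the minimizing field. Rademacher \cite{R} later constructed traveling waves for regularized equations with a positive speed of sound and expanded their energy, again with a cubic error. Her assumptions exclude \eqref{eq:LP}. For the quantum Fr\"ohlich model the Landau--Pekar formula was proved by Brooks \cite{B}, following \cite{MMS,BS}.

The expansion \eqref{eq:old} concerns a single instant. It does not say that a state of this energy keeps moving with velocity $v$. It is also sensitive to the definition of velocity: a second natural choice leads to a strictly smaller mass \cite[Section 4.2]{FRS}. Finally, it does not identify the size of the error or its dependence on $\alpha$.

In this paper we address these three points. We consider the least energy $E_T(v)$ with which the electron and the field can cover the distance $vT$ in the time $T$, so that $E_0(v)=E(v)$. The relevant small parameter is $c=\alpha^2v$. We prove that \eqref{eq:old} holds for $E_T(v)$, with the optimal error $O(c^4)$, uniformly for large $\alpha$ and for $T$ ranging from zero to times exponentially large in $1/c$. At both ends of this range we determine the expansion to all orders. With an explicit constant $b>0$, it begins with
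\begin{align*}
E(v)&=\eP+\tfrac12\meff v^2-b\,\alpha^8v^4+\dots,\\
E_T(v)&=\eP+\tfrac12\meff v^2+3b\,\alpha^8v^4+\dots\qquad (T\gg\alpha^2).
\end{align*}
The second series is the one produced by the formal traveling wave calculation. Each of its coefficients thus has a variational meaning for finite energy solutions of \eqref{eq:LP}.

\subsection{Structure of the paper}
Section \ref{sec:results} contains the definitions and the main results, Theorems \ref{thm:zero} and \ref{thm:main}. They are proved in Sections \ref{sec:zero} and \ref{sec:main}. In Section \ref{sec:further} we show that the dependence on the notion of position disappears for large $T$. The proofs of two time-independent lemmas are given in Appendices \ref{app:coer} and \ref{app:prof}.

\section{Main Results}\label{sec:results}

\subsection{Preliminaries}
We write $f^y=f(\cdot-y)$ and $e_1=(1,0,0)$. The letters $C$ and $\gamma$ denote positive constants whose values may change. We use without comment the Sobolev bounds
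\[
\|V_\varphi\|_6+\|\nabla V_\varphi\|_2\le C\|\varphi\|_2,\qquad \|D^{-1}(fg)\|_2\le C\|f\|_2\|g\|_3 .
\]
The equations \eqref{eq:LP} have a unique global solution for all data in $H^1\times L^2$, and they conserve $\|\psi\|_2$ and the energy
\[
\G(\psi,\varphi)=\la\psi,h_\varphi\psi\ra+\|\varphi\|_2^2 ,
\]
see \cite[Lemma 2.1]{FG}. We always assume $\|\psi\|_2=1$. Let $\F(\varphi)=\infspec h_\varphi+\|\varphi\|_2^2$, and let $\psi_\varphi$ be the positive normalized ground state of $h_\varphi$, which exists if $\infspec h_\varphi<0$.

By \cite{Lieb}, the minimum $\eP<0$ of $\G$ is attained exactly on the set $\mathcal M$ of pairs $(e^{i\theta}\psP^y,\phP^y)$. The function $\psP>0$ is smooth and radial, $\phP=-\sigma_{\psP}$, and $\psP$ is the ground state of $h_{\phP}$, with a simple isolated eigenvalue $\muP<0$. The nondegeneracy theorem of \cite{Lenz} implies
\begin{equation}\label{eq:coer}
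\G(\psi,\varphi)\ge\eP+\gamma\dist^2_{H^1\times L^2}\big((\psi,\varphi),\mathcal M\big).
\end{equation}
Indeed, $\G(\psi,\varphi)=\G(\psi,-\sigma_\psi)+\|\varphi+\sigma_\psi\|_2^2$, and $\G(\psi,-\sigma_\psi)-\eP$ dominates the squared $H^1$-distance from $\psi$ to the minimizers by \cite[Lemma 2.6]{FRSgap}. We need the following perturbed version of \eqref{eq:coer}, proved in Appendix \ref{app:coer}.

\begin{lem}\label{lem:coer}
There are $\gamma,\varepsilon_0>0$ with the following property. Let $V\in L^\infty$ and $u\in H^2$ be real, with $\|u\|_2=1$, $(-\Delta+V)u=\mu u$ and $\|V-V_{\phP}\|_\infty+\|u-\psP\|_{H^1}\le\varepsilon_0$. If $\|f\|_2=1$, $\la u,f\ra>0$ and $N^2:=\|f-u\|_{H^1}^2+\|\eta\|_2^2\le\varepsilon_0^2$, then
\[
\la f,(-\Delta+V-\mu)f\ra+2\la\sigma_f-\sigma_u,\Re\eta\ra+\|\eta\|_2^2+|\la\nabla\phP,\Re\eta\ra|^2\ge\gamma N^2 .
\]
\end{lem}

By analytic perturbation theory, $\F$ is real analytic near $\phP$. For real $\eta$ one has $\F(\phP+\eta)=\eP+\la\eta,\cH\eta\ra+O(\|\eta\|_2^3)$ with
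\[
\cH=1-4D^{-1}\psP(h_{\phP}-\muP)^{-1}\psP D^{-1},
\]
where the inverse is the reduced resolvent. The operator $\cH$ annihilates $\partial_j\phP$. By \eqref{eq:coer} it is positive with bounded inverse on the space $\cN$ of real $L^2$-functions orthogonal to all $\partial_j\phP$. Our results involve the three constants
\begin{gather*}
m=\|\partial_1\phP\|_2^2,\qquad b=\la\partial_1^2\phP,\cH^{-1}\partial_1^2\phP\ra>0,\\
d=\sup\{a\ge0\;|\;e^{a|k|}\widehat{\psP}\in L^2(\R^3)\}.
\end{gather*}
Thus $\meff=\frac12+2\alpha^4m$. We check in Appendix \ref{app:prof} that $d>0$.

\subsection{Position and velocity of solutions}
We use the definitions of \cite{FRS}. The velocity of the electron is $\Vel=2\la\psi,-i\nabla\psi\ra$. Along solutions,
\begin{equation}\label{eq:ehr}
\frac{d}{dt}\Vel=-2\int|\psi_t|^2\,\nabla V_{\varphi_t},\qquad \frac{d}{dt}\la\psi_t,h_{\varphi_t}\psi_t\ra=\int|\psi_t|^2\,\partial_tV_{\varphi_t}.
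\end{equation}
The first identity is obtained by inserting a frequency cutoff, which can be removed since $V_\varphi\psi\in L^2$. The second one is the conservation of $\G$.

Fix a sufficiently small $\delta^*\in(0,|\eP|)$. By \cite[Lemma 2.1]{FRS}, every $\varphi$ with $\F(\varphi)\le\eP+\delta^*$ has a unique nearest translate $\phP^{z_\varphi}$ in $L^2$, the point $z_\varphi$ depends differentiably on $\varphi$, and the matrix
\[
(A_\varphi)_{ij}=-\la\Re\varphi,\partial_i\partial_j\phP^{z_\varphi}\ra
\]
is invertible. Both $z_\varphi$ and $A_\varphi$ depend only on $\Re\varphi$. We say that a state has \emph{low energy} if $\G\le\eP+\delta^*$. For a solution of low energy, the position of the field is $z=z_{\varphi_t}$ and its velocity is $\Vph=dz/dt$. Differentiating the relation $\la\Re\varphi_t,\nabla\phP^{z}\ra=0$ gives
\begin{equation}\label{eq:Vph}
\alpha^2A_\varphi\Vph=-\la\Im\varphi,\nabla\phP^{z}\ra .
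\end{equation}
Since $\|\phP^y-\phP^z\|_2\ge\gamma\min\{1,|y-z|\}$, the bound \eqref{eq:coer} also shows that
\begin{equation}\label{eq:close}
\min_\theta\|\psi-e^{i\theta}\psP^{z}\|_{H^1}+\|\varphi-\phP^{z}\|_2\le C\big(\G(\psi,\varphi)-\eP\big)^{1/2}.
\end{equation}

\subsection{Solutions of mean velocity $v$}
Let $I_v$ be the set of low-energy states with $\Vel=\Vph=ve_1$. The function in \eqref{eq:old} is $E(v)=\inf_{I_v}\G$. For $v,T>0$ we define $E_T(v)$ as the infimum of $\G$ over all low-energy solutions whose velocities have first components satisfying
\begin{equation}\label{eq:constraint}
\frac1T\int_0^T\Vel_1(t)\,dt\ge v,\qquad \frac1T\int_0^T\Vph_1(t)\,dt\ge v ,
\end{equation}
with $\inf\emptyset=\infty$. For $T=0$ the averages are replaced by the initial values. It follows from \eqref{eq:exact} and \eqref{eq:pointwise} below that $E_0(v)=E(v)$ whenever $I_v\neq\emptyset$. Throughout the paper,
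\[
c=\alpha^2v,\qquad \tau=T/\alpha^2 .
\]

\subsection{Expansion of the energy}
We begin with the case $T=0$.

\begin{theo}\label{thm:zero}
There is a concave nondecreasing function $W$ on $[0,\infty)$, independent of $\alpha$, such that
\begin{equation}\label{eq:exact}
E(v)=\frac{v^2}{4}+W(\alpha^4v^2)
\end{equation}
for all $\alpha>0$ and all $v$ with $I_v\ne\emptyset$. It is real analytic near $0$, and $W(\lambda)=\eP+m\lambda-b\lambda^2+O(\lambda^3)$. There is $c_0>0$ such that for $(1+\alpha^2)|v|\le c_0$ the infimum $E(v)$ is attained, the minimizer is unique up to translations and a constant phase of $\psi$, and, uniformly in $\alpha$,
\begin{equation}\label{eq:quartic}
E(v)=\eP+\tfrac12\meff v^2-b\,\alpha^8v^4+O(\alpha^{12}v^6).
\end{equation}
\end{theo}

To describe the result for $T>0$, insert the ansatz
\[
\psi_t=e^{ivx_1/2-i(\mu+v^2/4)t}\,u^{vte_1},\qquad \varphi_t=(q-ic\,\partial_1q)^{vte_1},
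\]
with real $u$ and $q$, into \eqref{eq:LP}. In terms of $V=V_q$ one obtains
\begin{equation}\label{eq:TW}
(-\Delta+V)u=\mu u,\qquad (1+c^2\partial_1^2)V=-2(-\Delta)^{-1}u^2,\qquad \|u\|_2=1 .
\end{equation}
This system has a unique formal power series solution in $c^2$ that starts at the Pekar minimizer and is even in each coordinate (see Appendix \ref{app:prof}). Its formal energy is $v^2/4+\sum_n\Lambda_nc^{2n}$, where
\begin{equation}\label{eq:coeff}
\Lambda_0=\eP,\qquad\Lambda_1=m,\qquad\Lambda_2=3b .
\end{equation}
We shall construct an exact solution $(u_c^\sharp,V_c^\sharp,\mu_c^\sharp)$ of \eqref{eq:TW} in which $V_c^\sharp$ is only required to be bounded, so that its field energy may be infinite. A finite substitute for the energy, suggested by the virial theorem, is
\begin{equation}\label{eq:Lambda}
\Lambda(c)=\mu_c^\sharp+2\|\nabla u_c^\sharp\|_2^2 .
\end{equation}

\begin{theo}\label{thm:main}
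The function $\Lambda$ does not depend on $\alpha$ and has the asymptotic expansion $\Lambda(c)\sim\sum_{n\ge0}\Lambda_nc^{2n}$ as $c\to0$. For every $\alpha_0>0$ and $0<a<d$ there are $c_0,C>0$ such that the following holds for $\alpha\ge\alpha_0$ and $0<c\le c_0$. For all $T>0$ we have $E_T(v)\ge E(v)$ and
\begin{equation}\label{eq:lower}
E_T(v)\ge\frac{v^2}{4}+\Lambda(c)-C\Big(e^{-a/c}+\frac{c^4}{\tau}\Big).
\end{equation}
If $\tau\le e^{2a/c}$, then
\begin{equation}\label{eq:upper}
E_T(v)\le\frac{v^2}{4}+\Lambda(c)+C\big(e^{-a/c}+\tau e^{-2a/c}\big).
\end{equation}
\end{theo}

Applying the theorem with a slightly larger $a$, we get
\[
-bc^4-Cc^6\le E_T(v)-\eP-\tfrac12\meff v^2\le3bc^4+Cc^6\qquad\text{for } 0\le\tau\le e^{2a/c}.
\]
The coefficient $-b$ is attained at $T=0$. The coefficient $3b$ is attained whenever $\tau\to\infty$ within this range, however slowly. Moreover, for every $n\ge2$,
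\[
E_T(v)=\frac{v^2}{4}+\sum_{j=0}^n\Lambda_jc^{2j}+O(c^{2n+2})\qquad\text{for } c^{2-2n}\le\tau\le e^{2a/c}.
\]

\begin{rem}[Form of the constraint]
The solution used for \eqref{eq:upper} satisfies $\Vel_1(t)\ge v$ and $\Vph_1(t)\ge v$ at \emph{every} $t\in[0,T]$, and both velocities equal $ve_1$ up to a relative error $Ce^{-a/c}$. The theorem therefore remains true if these stronger conditions replace \eqref{eq:constraint}.
\end{rem}

\begin{rem}[A speed limit]
There is no restriction on $T$ in \eqref{eq:lower}. By rotation invariance, every solution of energy less than $v^2/4+\Lambda(c)-Ce^{-a/c}$ obeys $\limsup_{t\to\infty}|z_{\varphi_t}|/t\le v$.
\end{rem}

\begin{rem}[Other notions of position]
For large $T$ either one of the two constraints in \eqref{eq:constraint} suffices to produce the mass $\meff$. So does the alternative position of \cite[Section 4.2]{FRS}, which gives a smaller mass at $T=0$. See Proposition \ref{prop:position}.
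\end{rem}

\begin{rem}[Related ideas]
The concavity of $W$ is a classical counterpart of Polzer's theorem \cite{P} that the energy of the Fr\"ohlich polaron is concave in the squared momentum. Traveling waves with small non-decaying tails are known in other problems as generalized solitary waves or nanopterons \cite{Beale,Boyd}; our upper bound comes from truncating one. For the lower bound we add a total time derivative to a pointwise inequality, as in the auxiliary function method for time averages \cite{TGD}. The auxiliary function is the symplectic pairing familiar from modulation theory \cite{W}.
\end{rem}

\section{Proof of Theorem \ref{thm:zero}}\label{sec:zero}

Let $\cU$ be the set of real $q\in L^2$ with $\F(q)\le\eP+\delta^*$ and $z_q=0$. We define
\begin{equation}\label{eq:W}
W(\lambda)=\inf_{q\in\cU}\Big(\F(q)+\frac\lambda m|A_qe_1|^2\Big).
\end{equation}
As an infimum of nondecreasing affine functions, $W$ is concave and nondecreasing. Since $A_{\phP}=m$, we have $W(\lambda)\le\eP+m\lambda$.

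\medskip\noindent\textbf{Lower Bound:}
Let $(\psi,q+ip)$ be a low-energy state, translated so that $z_q=0$. Then $q\in\cU$ and
\[
\G(\psi,q+ip)=\tfrac14|\Vel|^2+\G(e^{-i\Vel\cdot x/2}\psi,q)+\|p\|_2^2 .
\]
The middle term is at least $\F(q)$. By Bessel's inequality and \eqref{eq:Vph}, $\|p\|_2^2\ge\alpha^4|A_q\Vph|^2/m$. Since $\cU$ is invariant under rotations, we obtain
\begin{equation}\label{eq:pointwise}
\G\ge\tfrac14|\Vel|^2+W(\alpha^4|\Vph|^2).
\end{equation}

\medskip\noindent\textbf{Upper Bound:}
For $q\in\cU$ and $\Vel=\Vph=ve_1$, the two inequalities just used are equalities exactly when
\begin{equation}\label{eq:optimal}
\psi=e^{i\theta}e^{ivx_1/2}\psi_q,\qquad p=-\frac{\alpha^2v}{m}(A_qe_1)\cdot\nabla\phP .
\end{equation}
This state has energy $v^2/4+\F(q)+\alpha^4v^2|A_qe_1|^2/m$, and it belongs to $I_v$ if this number is at most $\eP+\delta^*$. Hence $I_v\ne\emptyset$ and \eqref{eq:exact} holds if the right side of \eqref{eq:exact} is less than $\eP+\delta^*$. In the remaining case \eqref{eq:exact} follows from \eqref{eq:pointwise}, because $E(v)\le\eP+\delta^*$ whenever $I_v\neq\emptyset$.

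\medskip\noindent\textbf{Expansion:}
In \eqref{eq:W} we may restrict to $q$ with $\F(q)\le\eP+m\lambda$. By \eqref{eq:coer}, these have the form $q=\phP+\eta$ with $\eta\in\cN$ and $\|\eta\|_2^2\le C\lambda$. Conversely, $q=\phP+\eta$ belongs to $\cU$ for all small $\eta\in\cN$. Indeed, $z_q$ is then small, and $z\mapsto\|q-\phP^z\|_2^2$ is strictly convex near its critical point $0$.

For small $\lambda$ we therefore minimize, over a fixed small ball in $\cN$, the analytic and strictly convex function
\[
\F(\phP+\eta)+\frac\lambda m|A_{\phP+\eta}e_1|^2=\eP+m\lambda+\la\eta,\cH\eta\ra-2\lambda\la\partial_1^2\phP,\eta\ra+O(\|\eta\|_2^3+\lambda\|\eta\|_2^2).
\]
The analytic implicit function theorem provides a critical point $\eta_\lambda=\lambda\cH^{-1}\partial_1^2\phP+O(\lambda^2)$, analytic in $\lambda$. By convexity it is the unique minimizer. Thus $W$ is analytic near $0$ and has the stated expansion, which gives \eqref{eq:quartic}. The minimizers in $I_v$ are the translates of \eqref{eq:optimal} with $q=\phP+\eta_{\alpha^4v^2}$. \qed

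\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

In this section $c$ is small, and constants may depend on $a$ and $\alpha_0$, but not on $\alpha$, $c$ or $T$. A prime denotes the derivative with respect to the slow time $s=t/\alpha^2$, and a dot the derivative with respect to $c$. For a complex field $\eta$ we write $\eta_1=\Re\eta$ and $\eta_2=\Im\eta$.

\subsection{Traveling profiles}
We use two families of profiles. The first solves \eqref{eq:TW} exactly. The second has finite energy and solves \eqref{eq:TW} up to an exponentially small error. For $\kappa>0$ let $\cB$ be the space of real functions with finite norm
\[
\|u\|_{\cB}=\sum_{|\beta|\le2}\|e^{\kappa|x|}\partial^\beta u\|_2 .
\]
Functions of $k$ denote Fourier multipliers.

\begin{lem}\label{lem:prof}
Let $0<a<d$. There are $\kappa>0$ and a real even $\omega\in C_c^\infty(\R)$ such that the following holds for small $c>0$. The functions $u_c^\sharp$, $V_c^\sharp$ and $u_c$ below are real and even in each coordinate.

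\smallskip\noindent{\rm(a)} There is a solution $(u_c^\sharp,V_c^\sharp,\mu_c^\sharp)$ of \eqref{eq:TW} with $\|u_c^\sharp-\psP\|_{\cB}+\|V_c^\sharp-V_{\phP}\|_\infty\le Cc$. For different $a$ these solutions agree when $c$ is small. With $q_c^\sharp=-\omega(ck_1)\sigma_{u_c^\sharp}$, the tail $\Theta_c=V_c^\sharp-V_{q_c^\sharp}$ satisfies
\begin{equation}\label{eq:tail}
\sup_{x_1}\|\partial_1^j\Theta_c(x_1,\cdot)\|_{H^2(\R^2)}\le C_je^{-a/c}\qquad(j\ge0).
\end{equation}

\noindent{\rm(b)} There is a $C^1$ family $(u_c,\mu_c)$ with $\|u_c\|_2=1$ and $h_{q_c}u_c=\mu_cu_c$, where $q_c=-\omega(ck_1)\sigma_{u_c}$. Set
\[
p_c=-c\,\partial_1q_c,\qquad\varphi_c=q_c+ip_c,\qquad r_c=q_c+\sigma_{u_c}-c\,\partial_1p_c .
\]
Then
\begin{gather*}
\|u_c-\psP\|_{\cB}+\|q_c-\phP\|_{H^3}\le Cc^2,\qquad\|\dot u_c\|_{\cB}+\|\dot q_c\|_{H^3}+|\dot\mu_c|\le Cc,\\
\|r_c\|_{H^1}+\|\dot r_c\|_2+\|u_c-u_c^\sharp\|_{\cB}\le Ce^{-a/c}.
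\end{gather*}

\noindent{\rm(c)} The function $\widetilde\Lambda(c)=\G(u_c,\varphi_c)$ has derivative $O(c)$ and satisfies $|\widetilde\Lambda(c)-\Lambda(c)|\le Ce^{-a/c}$. Moreover, $\Lambda(c)\sim\sum_n\Lambda_nc^{2n}$, and \eqref{eq:coeff} holds.
\end{lem}

The proof is given in Appendix \ref{app:prof}. Since $\mu_c$ and $\mu_c^\sharp$ are close to $\muP$, they are ground state eigenvalues, separated from the rest of the spectrum by a uniform gap.

\subsection{Upper bound}
We cut off the tail of $V_c^\sharp$ at a distance $L$ proportional to $\tau+1/c$. This costs an energy of order $Le^{-2a/c}$. The electron feels the cutoff only with strength $e^{-\kappa L/2}$, which compensates for an exponential growth of errors in time.

\begin{prop}\label{prop:trial}
Let $0<a<d$ and $\tau\le c^2e^{2a/c}$. For small $c$ there is a solution of \eqref{eq:LP} with
\begin{equation}\label{eq:trialenergy}
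\G\le\frac{v^2}4+\widetilde\Lambda(c)+C\big(e^{-a/c}+\tau e^{-2a/c}\big)
\end{equation}
such that $|\Vel(t)-ve_1|+|\Vph(t)-ve_1|\le ve^{-a/c}$ for all $t\in[0,T]$.
\end{prop}

\begin{proof}
We write $u=u_c^\sharp$, $\mu=\mu_c^\sharp$ and $\varphi^\sharp=(1-ic\partial_1)q_c^\sharp$, and drop the index $c$ from $V^\sharp$ and $\Theta$.

\emph{Step 1: The trial state.}
Let $L=K(\tau+1/c)$, with a large constant $K$ to be chosen in Step 2. Let $\chi_L(x_1)$ be a smooth cutoff, with derivative bounded uniformly in $L$, equal to $1$ for $|x_1|\le L$ and to $0$ for $|x_1|\ge2L$. We take
\[
\varphi_0=\varphi^\sharp+\tfrac12DS,\qquad S=\chi_L(\Theta-ic\,\partial_1\Theta),\qquad\psi_0=e^{ivx_1/2}\psi_{\varphi_0}.
\]
By \eqref{eq:tail}, $\|S\|_\infty\le Ce^{-a/c}$ and $\|\nabla S\|_2^2\le CLe^{-2a/c}$. We have $\G(\psi_0,\varphi_0)\le v^2/4+\G(u,\varphi_0)$ and
\[
\G(u,\varphi_0)=\G(u,\varphi^\sharp)+\Re\la D(\sigma_u+\varphi^\sharp),S\ra+\tfrac14\|\nabla S\|_2^2 .
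\]
The first term is $\widetilde\Lambda(c)+O(e^{-a/c})$ by Lemma \ref{lem:prof}(b). The second is $O(e^{-a/c})$, because $D(\sigma_u+\varphi^\sharp)=u^2-\omega(ck_1)(1-ic\partial_1)u^2$ is bounded in $L^1$. This proves \eqref{eq:trialenergy}. In particular $\G\le\eP+Cc^2$, so the solution has low energy.

\emph{Step 2: Comparison with the exact profile.}
Let $\tilde\eta(s)\in L^2$ solve $i\tilde\eta'=\tilde\eta+\sigma_\psi-\sigma_u^{cse_1}$ with $\tilde\eta(0)=0$. The field equation gives $V_\varphi''+V_\varphi=-2(-\Delta)^{-1}|\psi|^2$. By \eqref{eq:TW}, the function $\widetilde Z=(V^\sharp)^{cse_1}+V_{\tilde\eta}-V_\varphi$ therefore solves $\widetilde Z''+\widetilde Z=0$. From its initial values,
\[
\widetilde Z(s)=(1-\chi_L)(\Theta\cos s-c\,\partial_1\Theta\,\sin s).
\]
We pass to the frame moving with velocity $ve_1$ by setting
\[
f=e^{iv^2t/4}(e^{-ivx_1/2}\psi_t)^{-cse_1},\qquad\eta=\tilde\eta^{-cse_1},\qquad Z=\widetilde Z^{-cse_1},\qquad U=V_\eta-Z .
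\]
In this frame the potential is $V^\sharp+U$. With $\delta\sigma=\sigma_f-\sigma_u$, we have
\begin{equation}\label{eq:comoving}
\begin{gathered}
i\alpha^{-2}f'=(-\Delta+V^\sharp+U)f,\\
\eta_1'=\eta_2+c\,\partial_1\eta_1,\qquad\eta_2'=-\eta_1-\delta\sigma+c\,\partial_1\eta_2 .
\end{gathered}
\end{equation}
For $0\le s\le\tau$ the functions $Z,Z',Z''$ are bounded by $Ce^{-a/c}$ and vanish for $|x_1|\le L/2$. Their products with $u$ are thus $O(e^{-\kappa L/2})$ in $L^2$.

Let $N^2=\|e^{-i\theta}f-u\|_{H^1}^2+\|\eta\|_2^2$ with $\theta=\arg\la u,f\ra$, and consider
\[
\cD=\la f,(-\Delta+V^\sharp-\mu)f\ra+\int U(|f|^2-u^2)+\|\eta\|_2^2+|\la\nabla\phP,\eta_1\ra|^2 .
\]
We have $|\int Z(|f|^2-u^2)|\le2\|Zu\|_2N+\|Z\|_\infty N^2$, and likewise for $Z'$. As long as $N\le\varepsilon_0$, Lemma \ref{lem:coer} therefore gives
\[
\gamma N^2-Ce^{-\kappa L}\le\cD\le C(N^2+e^{-\kappa L}).
\]
By \eqref{eq:ehr}, the first two terms of $\cD$ together have derivative $\int U'(|f|^2-u^2)$, where
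\begin{equation}\label{eq:Uprime}
U'=V_{\eta_2}+c\,\partial_1V_\eta-Z'.
\end{equation}
The contribution of $V_{\eta_2}$ cancels $(\|\eta\|_2^2)'=-2\la\eta_2,\delta\sigma\ra$. Since $\||f|^2-u^2\|_2\le CN$, it follows that
\[
\cD'=\int(c\,\partial_1V_\eta-Z')(|f|^2-u^2)+2\la\nabla\phP,\eta_1\ra\cdot\la\nabla\phP,\eta_2+c\,\partial_1\eta_1\ra\le C(N^2+e^{-\kappa L}).
\]

Let $g(s)$ be the positive normalized ground state of $-\Delta+V^\sharp+U(s)$. For small $N$ the potential $U$ is small as an operator from $H^1$ to $L^2$, so the spectral gap persists and
\begin{equation}\label{eq:gu}
\|g-u\|_{H^2}\le C\|Uu\|_2\le C(\|\eta\|_2+e^{-\kappa L/2}).
\end{equation}
Since $f(0)=g(0)$ and $\eta(0)=0$, we have $N(0)\le Ce^{-\kappa L/2}$. Gronwall's lemma yields $N(s)^2\le Ce^{Cs-\kappa L}$ as long as $N\le\varepsilon_0$, with $C$ independent of $L$. We fix $K$ so large that, by continuity, this holds on all of $[0,\tau]$ and
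\begin{equation}\label{eq:eps}
\varepsilon:=\sup_{0\le s\le\tau}N(s)+e^{-\kappa L/2}\le\frac{e^{-2a/c}}{1+\tau}.
\end{equation}

\emph{Step 3: The velocity of the field.}
Let $\zeta=z_{\varphi_t}-cse_1$. The function $|f|$ is close to $\psP$ by \eqref{eq:eps} and to $\psP^\zeta$ by \eqref{eq:close}, so $|\zeta|\le1$. Since $D\phP=-\psP^2$, the relation defining the position reads $\int(V^\sharp+U)\nabla(\psP^\zeta)^2=0$. Differentiating it and using \eqref{eq:Uprime}, we find
\[
2A_\varphi\zeta'=\int U'\,\nabla(\psP^\zeta)^2=O(\varepsilon).
\]
As $A_\varphi=m+O(c)$, this gives $|\Vph-ve_1|\le C\alpha^{-2}\varepsilon$.

\emph{Step 4: The velocity of the electron.}
To gain the factor $\alpha^{-2}$ here as well, we use the usual adiabatic argument, as in \cite{LRSS,FRSgap}. Let $e(s)$ be the eigenvalue belonging to $g(s)$, and let $R(s)$ be the reduced resolvent. By \eqref{eq:comoving},
\[
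U''=-V_{\eta_1+\delta\sigma}+2c\,\partial_1V_{\eta_2}+c^2\partial_1^2V_\eta-Z'' .
\]
Thus $U$ is $C^1$ as an operator from $H^2$ to $L^2$, and $C^2$ as an operator from $H^2$ to $H^{-1}$, with uniformly bounded derivatives. In particular $R'$ is uniformly bounded on $L^2$. Using \eqref{eq:gu} for the terms with $Z$, we also have $\|U'g\|_2+\|U''g\|_{H^{-1}}\le C\varepsilon$.

Hence $g'=-RU'g$ is $O(\varepsilon)$ in $H^2$. The function $g_1=Rg'=-R^2U'g$ and its derivative
\[
g_1'=-(R^2)'U'g-R^2U''g-R^2U'g'
\]
are $O(\varepsilon)$ in $L^2$. Put $\vartheta(s)=\alpha^2\int_0^se$. Since $g'\perp g$, the function $e^{-i\vartheta}(g+i\alpha^{-2}g_1)$ solves the first equation in \eqref{eq:comoving} up to the error $-\alpha^{-4}e^{-i\vartheta}g_1'$. Duhamel's formula gives
\[
\|f-e^{-i\vartheta}g\|_2\le C\alpha^{-2}(1+\tau)\varepsilon .
\]
The function $g$ is real, and $f$ and $g$ are bounded in $H^1$. Consequently
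\[
|\Vel-ve_1|=2|\la f,-i\nabla f\ra|\le C\alpha^{-2}(1+\tau)\varepsilon .
\]
Since $\alpha^{-2}=v/c$, the claim follows from \eqref{eq:eps}.
\end{proof}

To prove \eqref{eq:upper}, choose $a'\in(a,d)$ and apply Proposition \ref{prop:trial} with $a'$ in place of $a$ and $(1+e^{-a/c})v$ in place of $v$. For small $c$ and $\tau\le e^{2a/c}$ its hypothesis is satisfied, and the solution has $\Vel_1,\Vph_1\ge v$ on $[0,T]$. By Lemma \ref{lem:prof}(c), its energy is bounded by the right side of \eqref{eq:upper}.

\subsection{Lower bound}\label{sec:lower}
For both lower bounds it suffices to consider solutions with $\G\le\eP+Cc^2$. For these, $\alpha^2|\Vph|\le Cc$ by \eqref{eq:Vph} and \eqref{eq:close}. Near $0$ the function $x\mapsto W(x^2)$ is convex, and it is nondecreasing for $x\ge0$. Averaging \eqref{eq:pointwise} over $[0,T]$ and using Jensen's inequality, we obtain $E_T(v)\ge E(v)$. Since $W(c^2)\ge\Lambda(c)-Cc^4$, this proves \eqref{eq:lower} for $\tau\le1$. From now on let $\tau\ge1$.

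\emph{Step 1: Expansion of the energy.}
We write $u,\mu,q,p,r$ for the quantities of Lemma \ref{lem:prof}(b). This time we use the frame centered at $z=z_{\varphi_t}$, and set
\[
f=e^{-i\theta}(e^{-ivx_1/2}\psi_t)^{-z},\qquad w=f-u,\qquad\eta=\varphi_t^{-z}-\varphi_c,\qquad y=z'-ce_1,
\]
with $\theta$ chosen so that $\la u,f\ra>0$. Let
\[
\delta\sigma=\sigma_f-\sigma_u,\qquad N^2=\|w\|_{H^1}^2+\|\eta\|_2^2,\qquad\cR=N^2+e^{-a/c}.
\]
By \eqref{eq:close}, $N\le Cc$ at all times. Moreover $\la u,w\ra=-\frac12\|w\|_2^2$, and $\la\nabla\phP,\eta_1\ra=0$ because $q$ is even. The field equation becomes
\begin{equation}\label{eq:eta}
\begin{aligned}
\eta_1'&=\eta_2+c\,\partial_1\eta_1+y\cdot\nabla(q+\eta_1),\\
\eta_2'&=-\eta_1-\delta\sigma-r+c\,\partial_1\eta_2+y\cdot\nabla(p+\eta_2).
\end{aligned}
\end{equation}
Testing the first line with $\nabla\phP$ gives $A_\varphi y=-\la\nabla\phP,\eta_2+c\,\partial_1\eta_1\ra$. Hence $|y|\le CN$.

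We have $\G(\psi,\varphi)=\G(f,\varphi_c+\eta)+\frac v2\Vel_1-\frac{v^2}4$. Expanding, and using $q+\sigma_u=r+c\,\partial_1p$ and $p=-c\,\partial_1q$, we arrive at the identity
\begin{equation}\label{eq:identity}
\G=\frac{v^2}4+\widetilde\Lambda(c)+\frac v2(\Vel_1-v)+2c\,\ell+\cD+2\la r,\eta_1\ra,
\end{equation}
where now
\[
\ell=\la\partial_1p,\eta_1\ra-\la\partial_1q,\eta_2\ra,\qquad\cD=\la f,(h_q-\mu)f\ra+2\la\delta\sigma,\eta_1\ra+\|\eta\|_2^2 .
\]
By Lemma \ref{lem:coer}, $\gamma N^2\le\cD\le CN^2$. We shall show that, up to $O(\cR)$, the linear term $\ell$ is a positive multiple of $y_1$ plus a total derivative.

\emph{Step 2: Derivatives of linear observables.}
For real $\xi_1,\xi_2$ in a bounded subset of $H^1$, let $\Omega(\xi_1,\xi_2)=\la\xi_2,\eta_1\ra-\la\xi_1,\eta_2\ra$. By \eqref{eq:eta},
\begin{equation}\label{eq:Omega}
\begin{aligned}
\Omega(\xi_1,\xi_2)'={}&\la\xi_1-c\,\partial_1\xi_2,\eta_1\ra+\la\xi_2+c\,\partial_1\xi_1,\eta_2\ra+\la\xi_1,\delta\sigma\ra\\
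&+y\cdot\big(\la\xi_2,\nabla q\ra-\la\xi_1,\nabla p\ra\big)+O(\cR).
\end{aligned}
\end{equation}

For real $\xi\perp u$ in a bounded subset of $H^2$, let $J(\xi)=\la f,u\ra\la\xi,f\ra$. This quantity does not depend on the phase $\theta$. When differentiating it, we may therefore use $i\partial_tf=Hf$ with
\[
H=h_q-\mu+V_\eta+i\alpha^{-2}y\cdot\nabla .
\]
We get $i\partial_tJ(\xi)=\la f,u\ra\la\xi,Hf\ra-\overline{\la u,Hf\ra}\la\xi,f\ra$. Here $\la f,u\ra=1+O(N^2)$, while the other three factors are $O(N)$. Thus
\begin{equation}\label{eq:J}
i\partial_tJ(\xi)=\la(h_q-\mu)\xi,w\ra+2\la D^{-1}(u\xi),\eta_1\ra+i\alpha^{-2}y\cdot\la\xi,\nabla u\ra+O(N^2).
\end{equation}

\emph{Step 3: The auxiliary function.}
Differentiating the profile equations with respect to $c$ gives $\dot u\perp u$ and
\begin{gather*}
\dot p+c\,\partial_1\dot q=-\partial_1q,\qquad\dot q-c\,\partial_1\dot p=\partial_1p-2D^{-1}(u\dot u)+\dot r,\\
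(h_q-\mu)\dot u=(\dot\mu-V_{\dot q})u .
\end{gather*}
Let $m_c=\la\dot q,\partial_1p\ra-\la\dot p,\partial_1q\ra=m+O(c^2)$. We apply \eqref{eq:Omega} to $(\dot q,\dot p)$, where the coefficients of $y_2$ and $y_3$ vanish by parity. We also take the real part of \eqref{eq:J} for $\xi=\dot u$, and use $\delta\sigma=2D^{-1}(u\Re w)+O(N^2)$ in $L^2$. The results are
\begin{align*}
\Omega(\dot q,\dot p)'&=\ell-m_cy_1+\la\dot q,\delta\sigma\ra-2\la D^{-1}(u\dot u),\eta_1\ra+O(\cR),\\
\alpha^{-2}\Im J(\dot u)'&=\la\dot q,\delta\sigma\ra-2\la D^{-1}(u\dot u),\eta_1\ra+O(N^2).
\end{align*}
Consequently the function $\Xi=\Omega(\dot q,\dot p)-\alpha^{-2}\Im J(\dot u)$ satisfies
\[
\ell=m_cy_1+\Xi'+O(\cR),\qquad|\Xi|\le CcN .
\]
The last bound holds because $\dot u$, $\dot q$ and $\dot p+\partial_1\phP$ are $O(c)$ in $L^2$, and $\eta_1\perp\partial_1\phP$. We insert this into \eqref{eq:identity}. For small $c$ the error $O(cN^2)$ is absorbed by $\cD$, and we find that at every time
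\begin{equation}\label{eq:key}
\G\ge\frac{v^2}4+\Lambda(c)+\frac v2(\Vel_1-v)+2\alpha^2c\,m_c(\Vph_1-v)+2c\,\Xi'+\gamma N^2-Ce^{-a/c}.
\end{equation}
If \eqref{eq:constraint} holds, averaging yields
\begin{equation}\label{eq:averaged}
\G\ge\frac{v^2}4+\Lambda(c)+\frac1\tau\Big(\gamma\int_0^\tau N^2\,ds-Cc^2\big(N(0)+N(\tau)\big)\Big)-Ce^{-a/c}.
\end{equation}

\emph{Step 4: The boundary terms.}
Note that $\ell=\Omega(\partial_1q,\partial_1p)$. From \eqref{eq:Omega} and \eqref{eq:ehr},
\begin{align*}
\ell'&=\la\partial_1q,\delta\sigma\ra-\la\partial_1\sigma_u,\eta_1\ra+O(\cR),\\
\tfrac v2(\Vel_1)'&=2c\la q+\eta_1,\partial_1\sigma_f\ra=-2c\,\ell'+O(\cR),
\end{align*}
where we used $\la q,\partial_1\sigma_u\ra=0$. Since $\G$ is conserved, \eqref{eq:identity} shows that $(\cD+2\la r,\eta_1\ra)'=O(\cR)$. By Gronwall's lemma, $\cR(s_1)\le C\cR(s_2)$ whenever $|s_1-s_2|\le1$. As $\tau\ge1$, it follows that
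\[
N(0)^2+N(\tau)^2\le C\int_0^\tau N^2\,ds+Ce^{-a/c}.
\]
The large bracket in \eqref{eq:averaged} is therefore at least $-C(c^4+e^{-a/c})$. This proves \eqref{eq:lower}. The assertions about $\Lambda$ are contained in Lemma \ref{lem:prof}. \qed

\section{Further Considerations}\label{sec:further}

We now impose a single constraint and vary the notion of position. Call a map $Y$ from low-energy states to $\R^3$ a \emph{position} if, for some constant $K_Y$,
\begin{equation}\label{eq:position}
|Y(\psi,\varphi)-z_\varphi|\le K_Y\big(\G(\psi,\varphi)-\eP\big)^{1/2}.
\end{equation}
One example is $z_\varphi$ itself. Another is the center $y$ of the $L^2$-nearest function $e^{i\theta}\psP^y$ to $\psi$, which is the alternative definition in \cite[Section 4.2]{FRS}. For this choice \eqref{eq:position} follows from \eqref{eq:close}.

Let $E_T^Y(v)$ be the infimum of $\G$ over low-energy solutions along which $Y_1$ increases by at least $vT$ between the times $0$ and $T$. Let $E_T^{\rm el}(v)$ be the infimum over \emph{all} solutions with $\int_0^T\Vel_1\,dt\ge vT$. The latter definition involves neither a projection nor the threshold $\delta^*$.

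\begin{prop}\label{prop:position}
Let $Y$ be a position, $\alpha_0>0$ and $0<a<d$. There are $c_0,\tau_0,C>0$ such that for $\alpha\ge\alpha_0$, $0<c\le c_0$ and $\tau_0\le\tau\le e^{2a/c}$,
\[
\Big|E_T^Y(v)-\frac{v^2}4-\Lambda(c)\Big|\le C\Big(\frac{c^2}\tau+e^{-a/c}+\tau e^{-2a/c}\Big).
\]
The same estimate holds for $E_T^{\rm el}(v)$ if in addition $\alpha^2c\le c_0$.
\end{prop}

In particular, for every $\alpha>0$,
\[
\lim_{T\to\infty}\limsup_{v\downarrow0}\Big|\frac{E_T^Y(v)-\eP}{v^2/2}-\meff\Big|=0,
\]
and likewise for $E_T^{\rm el}$. Of the two masses found in \cite{FRS}, it is thus $\meff$ that governs sustained motion. All higher coefficients $\Lambda_n$ are independent of the notion of position as well.

\begin{proof}
\textbf{Upper bound:} For $E_T^{\rm el}$ we use $E_T^{\rm el}\le E_T$. For $E_T^Y$ we apply Proposition \ref{prop:trial} with some $a'\in(a,d)$ and the velocity $(1+e^{-a/c}+K/\tau)v$. Given $K$, we take $\tau_0$ so large that $1+K/\tau_0<\min\{2,a'/a\}$. For small $c$ the solution has energy at most $\eP+C_1c^2$, with $C_1$ independent of $K$, and its field advances by at least $(1+K/\tau)vT=vT+Kc$. By \eqref{eq:position} it is admissible if $K=2K_YC_1^{1/2}$. The increase in velocity costs $O(c^2/\tau+e^{-a/c})$ in energy, by Lemma \ref{lem:prof}(c).

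\textbf{Lower bound:} We may again assume $\G\le\eP+Cc^2$. The inequality \eqref{eq:key} was derived without using any constraint. In the notation of Section \ref{sec:lower}, take the imaginary part of \eqref{eq:J} with $\xi=x_1u$. We have
\[
(h_q-\mu)x_1u=-2\partial_1u,\qquad\la x_1u,\nabla u\ra=-\tfrac12e_1,\qquad\Vel_1-v=-4\la\partial_1u,\Im w\ra+O(N^2),
\]
and therefore
\[
\Vel_1-\Vph_1=2\,\partial_t\Re J(x_1u)+O(N^2).
\]
Denote averages over $[0,T]$ by a bar. Since $|J(x_1u)|\le Cc$, we obtain
\[
\big|\overline{\Vel_1}-\overline{\Vph_1}\big|\le Cc/T+C\,\overline{N^2}.
\]
The constraint for $E_T^Y$ implies $\overline{\Vph_1}\ge v-Cc/T$. The two velocity terms in \eqref{eq:key} then have an average of at least $-Cc^2/\tau-Cv\,\overline{N^2}$. Under the constraint $\overline{\Vel_1}\ge v$, their average is at least $-Cc^2/\tau-C\alpha^2c\,\overline{N^2}$. In both cases the last term is absorbed by $\gamma\overline{N^2}$. The average of $2c\,\Xi'$ is $O(c^3/\tau)$, and the claim follows.
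\end{proof}

\section{Conclusions}
The variational principle of \cite{FRS} extends from the initial velocity to the mean velocity over exponentially long times, and it yields the Landau--Pekar mass throughout this range. Beyond second order, instantaneous and sustained motion have different energies. The energy of sustained motion agrees to all orders with the formal traveling wave calculation, for every notion of position considered above.

Our lower bounds hold for all $T$, but the upper bound is limited to $\tau\le e^{2a/c}$ with $a<d$. We expect this limit to reflect the emission of phonons of wave number $1/c$. We have not proved that it is necessary, nor that the exponent $d$ is optimal.

\appendix
\section{Coercivity near the Pekar minimizer}\label{app:coer}

\begin{proof}[Proof of Lemma \ref{lem:coer}]
For $w\in H^1$ with $w\perp\psP$ and $\eta\in L^2$, let
\[
Q_0(w,\eta)=\la w,(h_{\phP}-\muP)w\ra+4\la D^{-1}(\psP\Re w),\Re\eta\ra+\|\eta\|_2^2 .
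\]
Along the curve $\big((\psP+\varepsilon w)/\|\psP+\varepsilon w\|_2,\ \phP+\varepsilon\eta\big)$ the energy is $\eP+\varepsilon^2Q_0(w,\eta)+O(\varepsilon^3)$. By \eqref{eq:coer}, $Q_0$ dominates the squared distance from $(w,\eta)$ to the tangent space of $\mathcal M$. This space is the real span of $(i\psP,0)$ and the $(\partial_j\psP,\partial_j\phP)$. The bounded functionals $\Im\la\psP,w\ra$ and $\la\partial_j\phP,\Re\eta\ra$ separate its points. Hence, for $w\perp\psP$,
\begin{equation}\label{eq:Q}
Q(w,\eta):=Q_0(w,\eta)+|\la\nabla\phP,\Re\eta\ra|^2\ge\gamma(\|w\|_{H^1}^2+\|\eta\|_2^2).
\end{equation}

In the situation of the lemma, write $f=\la u,f\ra u+\tilde w$, and let $w$ be the component of $\tilde w$ orthogonal to $\psP$. Both $\tilde w$ and $f-u$ differ from $w$ by $O(\varepsilon_0N)$ in $H^1$, and $\mu-\muP=O(\varepsilon_0)$. In the first term of the expression to be estimated, $f$ can be replaced by $\tilde w$ without error. The whole expression therefore equals $Q(w,\eta)+O(\varepsilon_0N^2)$, and \eqref{eq:Q} gives the claim for small $\varepsilon_0$.
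\end{proof}

\section{Construction of the traveling profiles}\label{app:prof}

Let $0<\kappa\le\kappa_0:=\frac12|\muP|^{1/2}$. The space $\cB$ is an algebra, and it contains $\psP$ by the exponential decay of eigenfunctions. For $a\ge0$ let $\cA_a$ be the Banach space of real functions, even in each coordinate, with finite norm
\[
\|u\|_{\cA_a}=\sum_{n\ge0}\frac{a^n}{n!}\|\partial_1^nu\|_{\cB}.
\]
For $a=0$ only the term $n=0$ is present. Define $\mathcal V_a$ in the same way, with $L^\infty$ in place of $\cB$. Let
\[
G_0=(-\Delta-\muP)^{-1},\qquad M_0=-2(-\Delta)^{-1}.
\]
The operator $G_0$ is bounded from $e^{-\kappa|x|}L^2$ to $\cB$, and $M_0$ and $\partial_1M_0$ are bounded from $\cB$ to $L^\infty$. By the Leibniz rule,
\[
\Psi(u,\mu;M)=\Big(u+G_0\big[(Mu^2+\muP-\mu)u\big],\ \|u\|_2^2-1\Big)
\]
is a continuous polynomial map from $\cA_a\times\R\times\mathcal L(\cA_a,\mathcal V_a)$ to $\cA_a\times\R$. Its zeros are the normalized solutions of $(-\Delta+Mu^2)u=\mu u$.

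\begin{lem}\label{lem:inv}
We have $d>0$. For every $a_1<d$ there is $\kappa>0$ such that $\psP\in\cA_{a_1}$ and such that, for all $0\le a\le a_1$, the derivative of $\Psi$ with respect to $(u,\mu)$ at $(\psP,\muP;M_0)$ is invertible on $\cA_a\times\R$.
\end{lem}

\begin{proof}
Let $\Gamma(f,g,h)=-G_0[M_0(fg)\,h]$. Both $\Gamma$ and $\partial_1\Gamma$ are bounded trilinear maps on $\cB$, and $\psP=\Gamma(\psP,\psP,\psP)$. For $\kappa=\kappa_0$, the numbers $\beta_n=\|\partial_1^n\psP\|_{\cB}/n!$ thus satisfy
\[
(n+1)\beta_{n+1}\le C\sum_{i+j+l=n}\beta_i\beta_j\beta_l .
\]
They are majorized by the Taylor coefficients of the solution of $dy/dx=Cy^3$, $y(0)=\beta_0$. Hence $\beta_n\le C^{n+1}$, and $d>0$ because $\psP$ is radial.

If $a_1<a_2<d$, then $\|\partial_1^n\psP\|_{H^2}\le C_2\,n!\,a_2^{-n}$. For $\kappa=\nu\kappa_0$ with $0<\nu<1$, H\"older's inequality gives
\[
\|\partial_1^n\psP\|_{\cB}\le C_3\,n!\,\big(C^\nu a_2^{\nu-1}\big)^n .
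\]
Thus $\psP\in\cA_{a_1}$ for small $\nu$.

The derivative of $\Psi$ is
\[
(w,\lambda)\mapsto\big(w-Kw-\lambda G_0\psP,\ 2\la\psP,w\ra\big),\qquad Kw=2\Gamma(\psP,w,\psP)+\Gamma(\psP,\psP,w).
\]
On $\cB$ the map $\Gamma$ is compact in each of its arguments. For the first two this holds because $\cB$ embeds compactly into $L^1\cap L^2$, which $M_0$ maps into $L^\infty$. For the third it holds because $M_0(fg)$ is bounded and vanishes at infinity. Hence each $\partial_1^nK$ is compact from $\cA_a$ to $\cB$ (with $n=0$ only, if $a=0$). Moreover, the bound on $\partial_1\Gamma$ gives
\[
\sum_{n>n_0}\frac{a^n}{n!}\|\partial_1^nKw\|_{\cB}\le\frac a{n_0}\sum_{n\ge0}\frac{a^n}{n!}\|\partial_1^{n}\partial_1Kw\|_{\cB}\le\frac{C}{n_0}\|w\|_{\cA_a}.
\]
So $K$ is compact on $\cA_a$, and it remains to prove injectivity.

An element of the kernel satisfies $w\perp\psP$ and $(h_{\phP}-\muP)w+2\psP M_0(\psP w)=\lambda\psP$. Pairing with $w$ gives $Q(w,\eta)=0$ for the even function $\eta=-2D^{-1}(\psP w)$. By \eqref{eq:Q} we get $w=0$, and then $\lambda=0$.
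\end{proof}

By the implicit function theorem, $\Psi(\cdot\,;M)$ has a zero in $\cA_{a_1}\times\R$ for all $M$ near $M_0$, and this zero depends smoothly on $M$. The case $a=0$ of the lemma shows that
\begin{equation}\label{eq:stab}
\|u-\tilde u\|_{\cB}+|\mu-\tilde\mu|\le C\|\Psi(u,\mu;M)-\Psi(\tilde u,\tilde\mu;M)\|_{\cB\times\R}
\end{equation}
if both pairs are near $(\psP,\muP)$ in $\cA_0\times\R$ and $M$ is near $M_0$ in $\mathcal L(\cA_0,\mathcal V_0)$. The operators $M$ used below commute with $\partial_1$ and with the coordinate reflections. Their norms in $\mathcal L(\cA_a,\mathcal V_a)$ are therefore bounded by their norms in $\mathcal L(\cB,L^\infty)$, which we denote by $\|\cdot\|$.

\begin{proof}[Proof of Lemma \ref{lem:prof}]
Fix $a_1\in(a,d)$ and $\theta\in(a/a_1,1)$, and take $\kappa$ from Lemma \ref{lem:inv}. Let $\chi\in C_c^\infty((-1,1))$ be real and even, with $\chi=1$ on $[-\theta,\theta]$. We set $\omega(\xi)=\chi(\xi)/(1-\xi^2)$.

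\emph{Step 1: The exact profile.}
For $\rho\in\cB$ and $\Phi=M_0\rho$, the Sobolev and H\"older inequalities give
\begin{equation}\label{eq:decay}
|\partial_1^2\Phi(x)|\le C\int\frac{|\partial_1\rho(y)|}{|x-y|^2}\,dy\le\frac{C\|\rho\|_{\cB}}{1+|x|^2}.
\end{equation}
We can therefore define
\[
R_c\Phi(x)=\Phi(x)-\frac c2\int_\R\sin(|l|/c)\,\partial_1^2\Phi(x-le_1)\,dl,\qquad M_c^\sharp=R_cM_0,
\]
and $\|M_c^\sharp-M_0\|\le Cc$. Since $\sin(|l|/c)/(2c)$ is a fundamental solution of $1+c^2\partial_l^2$, we have $(1+c^2\partial_1^2)R_c\Phi=\Phi$.

Let $(u_c^\sharp,\mu_c^\sharp)$ be the zero of $\Psi(\cdot\,;M_c^\sharp)$, and let $V_c^\sharp=M_c^\sharp(u_c^\sharp)^2$. This is a solution of \eqref{eq:TW}, and $u_c^\sharp-\psP=O(c)$ in $\cA_{a_1}$. Two choices of $(a_1,\kappa)$ give the same solution for small $c$, by \eqref{eq:stab} for the smaller value of $\kappa$.

\emph{Step 2: The profile of finite energy.}
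Let $M_c=\omega(ck_1)M_0$. We have $\omega(0)=1$, $\omega'(0)=0$, and $\|\hat\rho\|_1\le C\|\rho\|_{\cB}$. The second derivative in $c$ of the symbol $\omega(ck_1)/|k|^2$ is bounded. Hence $c\mapsto M_c$ is $C^1$ in norm, with $\|M_c-M_0\|\le Cc^2$ and $\|\dot M_c\|\le Cc$.

Let $(u_c,\mu_c)$ be the zero of $\Psi(\cdot\,;M_c)$. Then $M_cu_c^2=V_{q_c}$ and $\dot\mu_c=O(c)$, and in $\cA_{a_1}$ we have $u_c-\psP=O(c^2)$ and $\dot u_c=O(c)$. The bounds on $q_c$ and $\dot q_c$ follow, since every $\partial_1^jD^{-1}$ is bounded from $\cA_{a_1}$ to $H^3$.

\emph{Step 3: Exponential smallness.}
Expanding the exponential, and using $\partial_1^n(x_1\rho)=x_1\partial_1^n\rho+n\partial_1^{n-1}\rho$, we see that
\begin{equation}\label{eq:fourier}
\|e^{a_1|k_1|}\rho\|_{H^2}+\|e^{a_1|k_1|}(x_1\rho)\|_{H^2}\le C\|\rho\|_{\cA_{a_1}} .
\end{equation}
The multiplier $1-\chi(ck_1)$ is supported in $|k_1|\ge\theta/c$, and $\theta a_1>a$. Since $r_c=(1-\chi(ck_1))\sigma_{u_c}$, the bounds on $r_c$ and $\dot r_c$ follow from \eqref{eq:fourier}.

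Now let $\Phi=M_0(u_c^\sharp)^2$ and $\Phi_>=(1-\chi(ck_1))\Phi$. We have
\[
R_c\,\chi(ck_1)\Phi=R_c(1+c^2\partial_1^2)\,\omega(ck_1)\Phi=\omega(ck_1)\Phi=V_{q_c^\sharp}.
\]
The integration by parts in the second equality is justified by \eqref{eq:decay}, applied to the $x_1$-derivatives of $(u_c^\sharp)^2$. Hence $\Theta_c=R_c\Phi_>$. By \eqref{eq:fourier}, both $\partial_1^j\Phi_>$ and $x_1\partial_1^j\Phi_>$ are $O(e^{-a/c})$ in $H^2(\R^3)$, for every $j$. The Cauchy--Schwarz inequality yields
\[
\int_\R\|\partial_1^j\Phi_>(x_1,\cdot)\|_{H^2(\R^2)}\,dx_1\le C_je^{-a/c}.
\]
The supremum of the integrand is bounded by the same integral with $j+1$ in place of $j$. Together with the formula for $R_c$, this proves \eqref{eq:tail}.

Finally, $\Psi(u_c^\sharp,\mu_c^\sharp;M_c)=(-G_0[\Theta_cu_c^\sharp],0)$. By \eqref{eq:stab},
\begin{equation}\label{eq:diff}
\|u_c-u_c^\sharp\|_{\cB}+|\mu_c-\mu_c^\sharp|\le Ce^{-a/c}.
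\end{equation}
This completes the proof of (a) and (b).

\emph{Step 4: The energy.}
The bound on the derivative of $\widetilde\Lambda$ follows from (b), since $p_c=O(c)$. The virial theorem for $h_{q_c}$ and the identity $x\cdot\nabla V_q=V_{(1+x\cdot\nabla)q}$ give
\[
\|\nabla u_c\|_2^2=\la\sigma_{u_c},(1+x\cdot\nabla)q_c\ra .
\]
Here $x\cdot\nabla q_c$ is bounded in $L^2$, as one sees from $\hat q_c=-\omega(ck_1)\widehat{u_c^2}/|k|$. We insert $\sigma_{u_c}=r_c-(1+c^2\partial_1^2)q_c$ and integrate by parts, which yields
\[
2\|\nabla u_c\|_2^2=\|q_c\|_2^2+c^2\|\partial_1q_c\|_2^2+O(e^{-a/c})=\widetilde\Lambda(c)-\mu_c+O(e^{-a/c}).
\]
By \eqref{eq:Lambda} and \eqref{eq:diff}, $\widetilde\Lambda(c)=\Lambda(c)+O(e^{-a/c})$.

\emph{Step 5: The expansion.}
The formal version of \eqref{eq:TW} is $\Psi\big(u,\mu;\sum_j(-c^2\partial_1^2)^jM_0\big)=0$. By Lemma \ref{lem:inv}, it determines the coefficients of $(u,\mu)$ in powers of $c^2$ recursively and uniquely. Each step uses finitely many $x_1$-derivatives of the previous coefficients, so all coefficients of $u$ lie in $\bigcap_{a'<a_1}\cA_{a'}$.

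Since $|\omega(\xi)-\sum_{j\le n}\xi^{2j}|\le C_n\xi^{2n+2}$, the series truncated after the term $c^{2n}$ solves $\Psi(\cdot\,;M_c)=0$ up to $O(c^{2n+2})$ in $\cB\times\R$. By \eqref{eq:stab} it differs from $(u_c,\mu_c)$ by $O(c^{2n+2})$. It follows that $q_c$ is asymptotic in $H^1$ to the formal field. Hence $\widetilde\Lambda$ and $\Lambda$ are asymptotic to the formal energy $\sum_n\Lambda_nc^{2n}$.

It remains to compute the first coefficients. As $u_c$ is the ground state of $h_{q_c}$, the function $q_c+\sigma_{u_c}$ is half the gradient of $\F$ at $q_c$. Thus
\[
\cH(q_c-\phP)+O(c^4)=q_c+\sigma_{u_c}=-c^2\partial_1^2\phP+O(c^4).
\]
By parity $q_c-\phP\in\cN$, so $q_c-\phP=-c^2\cH^{-1}\partial_1^2\phP+O(c^4)$ in $L^2$. Consequently
\[
\F(q_c)=\eP+bc^4+O(c^6),\qquad\|p_c\|_2^2=mc^2+2bc^4+O(c^6).
\]
The sum of these two quantities is $\widetilde\Lambda(c)$, which proves \eqref{eq:coeff}.
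\end{proof}

\end{document}
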